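\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\stepa}[1]{\overset{\rm (a)}{#1}}
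\newcommand{\stepb}[1]{\overset{\rm (b)}{#1}}
\newcommand{\stepc}[1]{\overset{\rm (c)}{#1}}

\title{A Short Proof of the Wasserstein Rate of the Poisson NPMLE\\ on Unlabeled Histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiset of probabilities of a discrete distribution can be estimated by fitting a Poisson mixture to the frequency counts by nonparametric maximum likelihood. Ma and Yang bounded the Wasserstein risk of this estimator when the probabilities form well-separated clusters. We give a short, self-contained proof of a stronger bound that holds for every distribution. With $k$ categories and sample size $n$, the risk is $O\big((kn\log(ek/M))^{-1/2}\big)$, where $M$ is the number of distinct values of $\lfloor\sqrt{np_i}\rfloor$. The proof combines binomial thinning, the data processing inequality, and a Gaussian deconvolution in the plane. It needs no localization, covering numbers, or polynomial approximation.
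\end{abstract}

\tableofcontents

\section{Introduction}

Many features of a discrete distribution, such as its entropy or its support size, depend only on the multiset of its probabilities. This multiset is easier to learn than the labeled distribution: on an alphabet of size $k$, the sample complexity drops from order $k$ to order $k/\log k$ \cite{VV17,HJW18}. The optimal rates were first reached by moment matching \cite{HJW18} and by profile maximum likelihood \cite{HS21}.

Ma and Yang \cite{MY25} studied an alternative that is convex and has no tuning parameters. It treats the counts as a sample from a Poisson mixture and computes the \textit{nonparametric maximum likelihood estimator} (NPMLE) of \cite{KW56}. Their main theorem bounds its Wasserstein risk under a separation condition, and they leave the case without separation open. This paper gives a short proof of their theorem, which also removes the condition and sharpens the rate.

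\subsection{Model and methodology}

Let $P=(p_1,\ldots,p_k)$ be a probability vector and let $n>0$. We observe independent counts $N_i\sim\Poi(np_i)$, $i\in[k]$. The target is the \textit{histogram distribution} $\pi_P\triangleq\frac1k\sum_{i=1}^k\delta_{p_i}$, and the estimator is any
\begin{equation}\label{eq:npmle}
\hat\pi\in\argmax_{\pi\in\calP([0,1])}\ \sum_{i=1}^k\log\int\poi(N_i,nr)\,\diff\pi(r).
\end{equation}
A maximizer exists by weak compactness. The loss is the 1-Wasserstein distance $W_1$.

\subsection{The rate on large alphabets}

Let $r_t(x)\triangleq\sqrt{tx}+t$ and $\log_+x\triangleq1\vee\log x$. The hypothesis of \cite[Assumption~1]{MY25} is that there are centers $q_1,\ldots,q_L\in[0,1]$ such that
\begin{enumerate}
\item[(C)] every $p_i$ lies within distance $r_s(q_\ell)$ of some $q_\ell$;
\item[(S)] the intervals $[q_\ell-r_t(q_\ell),q_\ell+r_t(q_\ell)]$ are pairwise disjoint.
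\end{enumerate}
For $n\gtrsim k/\log k$, $s=c_0\frac{\log n}{n}$ and $t=C\frac{\log n}{n}$ with suitable universal constants, \cite[Theorem~2]{MY25} states that
\begin{equation}\label{eq:MY}
\E W_1(\hat\pi,\pi_P)\lesssim\sqrt{\frac{\log n}{kn}}\ \frac{1}{\log_+\big(\frac{k/\log^3n}{L\wedge n^{1/3}}\big)}.
\end{equation}
The proof there first shows that $\hat\pi$ gives each cluster almost the correct mass and nearly maximizes the likelihood within it. It then derives a Hellinger rate in each cluster from finite-mixture approximation and metric entropy. Finally it expands local Jackson polynomials in the Poisson basis.

Theorem~\ref{thm:main} below implies \eqref{eq:MY} without condition (S). Its proof works on the whole parameter range at once and has three steps.
\begin{itemize}
\item \textit{Thinning.} In the analysis, we discard a small random fraction of the observations. By data processing, the thinned counts are close in $W_1$ to the thinned fitted mixture, up to an entropy term that does not involve the estimator.
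\item \textit{Second moments.} The entropy term and the distance from the thinned counts to their mean are both controlled by sums of standard deviations.
\item \textit{Deconvolution.} A Poisson mixture with parameter $|z|^2$ determines a Gaussian location mixture with parameter $z\in\reals^2$. One convolution in the plane then passes from the mixtures to the mixing distributions.
\end{itemize}

Section~\ref{sec:poisson} states these three steps, Section~\ref{sec:theory} gives the risk bound, and Section~\ref{sec:discussion} comments on its scope. The appendices contain the complete proofs. They use no result of \cite{MY25}.

\subsection{Related work}

\paragraph{Nonparametric maximum likelihood}
The closest work is \cite{MY25}, from which we take the problem and the estimator. The optimality conditions that we use are classical \cite{Lai78,Lin83}. Wasserstein rates for the binomial and Poisson NPMLE with i.i.d.\ observations were obtained in \cite{VKVK19,MKV24}. These papers compare the unthinned empirical distribution of the counts with the mixture in KL divergence and then apply polynomial approximation. Hellinger rates for Poisson mixtures are proved in \cite{SW26}, and finitely supported mixing distributions are treated in \cite{ZV26}. In the present sampling model, \cite{HNSW25} uses the NPMLE to estimate the labeled distribution. The minimax rate for the unlabeled problem is due to \cite{HJW18}.

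\paragraph{Entropy and optimal transport}
Rigollet and Weed \cite{RW18} identified maximum-likelihood deconvolution with entropic optimal transport. Our posterior coupling, and the splitting of the log-likelihood into a mutual information and a transport cost, come from that viewpoint. Moving one marginal of a coupling through a Markov kernel and invoking data processing is akin to the shadow construction of Eckstein and Nutz \cite{EN22}. The passage from a Laplace transform bound to a transport inequality is due to Bobkov and G\"otze \cite{BG99}. See \cite{HJK10} for entropy under thinning, and \cite{BL19} for variance bounds on the empirical $W_1$ distance.

\paragraph{Deconvolution}
The plan of first bounding a Wasserstein distance between mixtures and then inverting follows \cite{RW19}, where a minimum-distance estimator is analyzed. Smoothing with a band-limited kernel is the usual route to inversion inequalities \cite{Ngu13,DM13,RS23}. Our link between Poisson and Gaussian mixtures is the classical Poisson representation of the noncentral $\chi^2$ distribution, which also underlies the phase-space description of photon counts \cite{CG69}. The two kinds of mixtures are compared by other methods in \cite{TP23}.

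\subsection{Notation}
We write $[k]\triangleq\{1,\ldots,k\}$, $\Zp\triangleq\{0,1,\ldots\}$, and $\calP(A)$ for the probability measures on $A$. The mass functions of $\Poi(\theta)$ and $\Bin(y,\alpha)$ at $x$ are $\poi(x,\theta)$ and $\bin(x,y,\alpha)$. A distribution on $\Zp$ is identified with its mass function. Entropy, mutual information and Kullback--Leibler divergence are denoted by $H$, $I$ and $\KL$, with natural logarithms. The relation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$, and subscripts list any parameters on which $C$ depends.

\section{The Poisson regime}\label{sec:poisson}

\subsection{Rescaling and thinning}

It is convenient to work on the scale of the counts. Put
\[
\theta_i\triangleq np_i,\qquad \mu\triangleq\frac nk,\qquad \bar N\triangleq\frac1k\sum_{i=1}^kN_i,\qquad \pi_N\triangleq\frac1k\sum_{i=1}^k\delta_{N_i}.
\]
Let $G$ and $\hat G$ be the images of $\pi_P$ and $\hat\pi$ under $r\mapsto nr$. For a distribution $Q$ on $[0,\infty)$, let $f_Q\triangleq\int\poi(\cdot,\theta)\,\diff Q(\theta)$, and let $Q_a$ be the image of $Q$ under $\theta\mapsto a\theta$. Then $\hat G$ maximizes $\sum_i\log f_Q(N_i)$ over $Q\in\calP([0,n])$, and
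\[
\E\pi_N=f_G,\qquad \E\bar N=\mu,\qquad W_1(\hat G,G)=nW_1(\hat\pi,\pi_P).
\]

A Poisson count fluctuates by $O(1)$ on the square-root scale. We therefore measure the complexity of $P$ by the number of unit cells that it occupies on this scale:
\begin{equation}\label{eq:M}
M\triangleq\big|\{\lfloor\sqrt{np_i}\rfloor:i\in[k]\}\big|,\qquad \rho\triangleq\frac Mk\in(0,1].
\end{equation}

Fix $h\in(0,\frac12]$ and $\alpha\triangleq1-h$. \textit{Thinning} replaces a count $y$ by a draw from $\Bin(y,\alpha)$. The identity
\begin{equation}\label{eq:split}
\poi(y,\theta)\,\bin(x,y,\alpha)=\poi(x,\alpha\theta)\,\poi(y-x,h\theta),\qquad 0\le x\le y,
\end{equation}
summed over $y$, shows that thinning maps $f_Q$ to $f_{Q_\alpha}$. Hence the thinned empirical distribution
\[
\nu(x)\triangleq\frac1k\sum_{i=1}^k\bin(x,N_i,\alpha),\qquad x\in\Zp,
\]
has mean $\E\nu=f_{G_\alpha}$. Thinning enters only the analysis; the estimator is always \eqref{eq:npmle}.

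\subsection{Properties of the NPMLE}

\paragraph{Optimality conditions}
Hold the counts fixed. Draw $Y\sim\pi_N$, and given $Y$ draw $\Theta$ from the fitted posterior:
\begin{equation}\label{eq:coupling}
\Prob[\Theta\in\diff\theta\mid Y]=\frac{\poi(Y,\theta)}{f_{\hat G}(Y)}\,\diff\hat G(\theta).
\end{equation}

\begin{lemma}\label{lem:self}
The law of $\Theta$ is $\hat G$, and $\int\theta\,\diff\hat G\le\bar N$.
\end{lemma}

This coupling gives a deterministic bound on the distance between the fitted mixture and the data after thinning.

\begin{proposition}\label{prop:fit}
Let $\calE\triangleq-H(\nu)-\frac1k\sum_{i=1}^k\log f_G(N_i)$. For every $\lambda\in(0,1]$,
\[
W_1(f_{\hat G_\alpha},\nu)\le\frac{\calE}{\lambda}+2\lambda\bar N.
\]
\end{proposition}

\paragraph{Statistical properties}
The quantity $\calE$ does not involve $\hat G$, so no uniform law of large numbers is needed to control it.

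\begin{proposition}\label{prop:var}
For every $h\in(0,\frac12]$,
\[
\E\,\calE\lesssim h+h^{-1/4}\sqrt\rho,\qquad \E W_1(\nu,f_{G_\alpha})\lesssim\sqrt{(1+\mu)\rho}.
\]
\end{proposition}

\begin{remark}
Without thinning, $\calE$ would equal $\KL(\pi_N\|f_G)$. This divergence pays for each likely value of a count, and a cell near $\theta$ contains about $\sqrt\theta$ such values. Thinning blurs a count over a window of length about $\sqrt{h\theta}$. Each cell then has about $h^{-1/2}$ distinguishable values, wherever it is located.
\end{remark}

\subsection{A deconvolution inequality}

\begin{proposition}\label{prop:deconv}
For compactly supported distributions $Q,Q'$ on $[0,\infty)$ and every $T\ge1$,
\[
W_1(Q,Q')\lesssim\frac1T\int\sqrt\theta\,\diff(Q+Q')(\theta)+e^{T^2}\,W_1(f_Q,f_{Q'}).
\]
\end{proposition}

The implied constant does not depend on the supports. The idea is to view the difference of the distribution functions as a radial function on $\reals^2$. It is then a signed mixture of indicators of disks, and the factor $\sqrt\theta$ is, up to a constant, the perimeter of a disk. The results of this section are proved in Appendix~\ref{app:poisson}.

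\section{Theoretical guarantees}\label{sec:theory}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every $n>0$, $k\ge1$ and probability vector $P=(p_1,\ldots,p_k)$, with $M$ as in \eqref{eq:M},
\[
\E W_1(\hat\pi,\pi_P)\le\frac{C}{\sqrt{kn\log(ek/M)}}.
\]
\end{theorem}

One always has $M\le k\wedge(1+(3n)^{1/3})$, and condition (C) gives $M\lesssim_{c_0}L\sqrt{\log n}$. The theorem of Ma and Yang follows.

\begin{corollary}\label{cor:MY}
Fix any $c_0,c_1>0$. Suppose that $n\ge2$, that $n\ge c_1k/\log(ek)$, and that $P$ satisfies {\rm(C)} with $s=c_0\frac{\log n}{n}$. Then \eqref{eq:MY} holds with a constant depending only on $c_0$ and $c_1$.
\end{corollary}

Two regimes are worth noting.
\begin{itemize}
\item \textit{Large alphabets.} If $k\ge n^{1/3+\epsilon}$ and $n\ge2$, the risk is $O_\epsilon(1/\sqrt{kn\log n})$ for every $P$. When also $n\gtrsim k/\log k$, this matches the minimax lower bound in \cite[Theorem~1]{HJW18}, which is stated for the sorted $\ell_1$ loss, that is, for $kW_1$.
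\item \textit{Large samples.} The risk is never larger than $C/\sqrt{kn}$. This removes the factor $\sqrt{\log n}$ that \eqref{eq:MY} carries for small $k$. It also contains the $O_p(n^{-1/2})$ rate for fixed $P$ in \cite[Theorem~1]{MY25}.
\end{itemize}

To prove Theorem~\ref{thm:main}, we combine Propositions~\ref{prop:fit} and~\ref{prop:var} to bound $\E W_1(f_{\hat G_\alpha},f_{G_\alpha})$ by a multiple of $\rho^{1/5}\sqrt{1+\mu}$. We then apply Proposition~\ref{prop:deconv} with $T^2$ of order $\log(e/\rho)$. Any positive power of $\rho$ would give the same final rate, which is why crude second-moment bounds are enough. The calculation is in Appendix~\ref{app:theory}.

\section{Discussion}\label{sec:discussion}

\paragraph{The role of separation}
A Hellinger bound allows a small mass to travel a long distance, and this can be costly in $W_1$. In \cite{MY25}, separation prevents such movement by fixing the mass of each cluster. Proposition~\ref{prop:fit} avoids the issue because it conditions on $\Theta$. Each comparison is then made with a single Poisson distribution, which is concentrated however spread out $\hat G$ may be.

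\paragraph{Scope}
Theorem~\ref{thm:main} controls all Lipschitz functionals of the histogram at once. Entropy and support size are not Lipschitz at the origin, and we do not revisit the results of \cite{MY25} on the localized NPMLE for these functionals.

\appendix

\section{Preliminaries}

For distributions on $[0,\infty)$ with finite means \cite{Vil03},
\begin{equation}\label{eq:W1}
W_1(Q,Q')=\sup_{\psi\text{ 1-Lipschitz}}\int\psi\,\diff(Q-Q')=\int_0^\infty\big|Q((u,\infty))-Q'((u,\infty))\big|\,\diff u.
\end{equation}
For distributions on $\Zp$, the last integral is a sum over $u\in\Zp$. We also use two textbook inequalities \cite{PW25}. The data processing inequality states that $I(\Theta;X)\le I(\Theta;Y)$ for a Markov chain $\Theta\to Y\to X$. The Donsker--Varadhan inequality states that $\E_\xi g\le\KL(\xi\|\xi')+\log\E_{\xi'}e^g$.

The following estimates are standard, and we include their proofs.

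\begin{lemma}\label{lem:basic}
Let $Z\sim\Poi(\theta)$ with $\theta\ge0$, and let $x,y\in\Zp$.
\begin{enumerate}
\item[(i)] Both $\sqrt{x+1}\,\poi(x,\theta)$ and $\Prob[Z\le x]\,\Prob[Z>x]$ are at most $e^{-(\sqrt x-\sqrt\theta)^2}$.
\item[(ii)] $\bin(x,y,\alpha)\lesssim1/\sqrt{h(x+1)}$.
\item[(iii)] If $\xi$ is a finitely supported distribution on $\Zp$, $\psi$ is 1-Lipschitz and $\lambda\in(0,1]$, then
\[
\E_\xi\psi-\E\psi(Z)\le\frac1\lambda\KL(\xi\|\Poi(\theta))+2\lambda\theta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $\theta=0$ is clear. Otherwise let $c\triangleq\theta-x+x\log(x/\theta)$. For $x>0$ we have $\log\sqrt{x/\theta}\ge1-\sqrt{\theta/x}$, which gives $c\ge(\sqrt x-\sqrt\theta)^2$; for $x=0$ the two sides are equal. Now $\poi(x,\theta)=\poi(x,x)e^{-c}$, and $\poi(x,x)\le1/\sqrt{x+1}$ by Stirling's formula. The Chernoff bound gives $\Prob[Z\le x]\le e^{-c}$ if $x\le\theta$, and $\Prob[Z\ge x]\le e^{-c}$ if $x\ge\theta$.

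(ii) We may assume $y\ge x$. Since $|h+\alpha e^{\mathrm{i}u}|^2=1-4\alpha h\sin^2(u/2)$, Fourier inversion gives
\[
\bin(x,y,\alpha)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2\alpha hy\sin^2(u/2)}\,\diff u\lesssim\frac1{\sqrt{1+\alpha hy}}.
\]
Finally, $1+\alpha hy\ge h(x+1)/2$.

(iii) Let $Z'$ be an independent copy of $Z$. By Jensen's inequality and symmetry,
\[
\E e^{\lambda(\psi(Z)-\E\psi(Z))}\le\E\cosh\big(\lambda(\psi(Z)-\psi(Z'))\big)\le\E\cosh\big(\lambda(Z-Z')\big)=e^{2\theta(\cosh\lambda-1)}\le e^{2\theta\lambda^2}.
\]
Apply the Donsker--Varadhan inequality with $g=\lambda(\psi-\E\psi(Z))$.
\end{proof}

\section{Proofs in Section~\ref{sec:poisson}}\label{app:poisson}

In the first two subsections the counts are fixed, and $\E_N$ denotes expectation over the auxiliary variables only.

\subsection{Proof of Lemma~\ref{lem:self}}

Let $\phi(\theta)\triangleq\frac1k\sum_i\poi(N_i,\theta)/f_{\hat G}(N_i)$. By \eqref{eq:coupling}, the law of $\Theta$ is $\phi\,\diff\hat G$. For $\theta\in[0,n]$, the log-likelihood of $(1-\epsilon)\hat G+\epsilon\delta_\theta$ has derivative $k(\phi(\theta)-1)$ at $\epsilon=0$, so optimality gives $\phi(\theta)\le1$. Since $\int\phi\,\diff\hat G=1$, we have $\phi=1$ almost everywhere under $\hat G$. Thus $\Theta\sim\hat G$.

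The distribution $\hat G_a$ is feasible for $0<a\le1$, and $\partial_a\poi(y,a\theta)|_{a=1}=(y-\theta)\poi(y,\theta)$. Therefore
\[
0\le\frac{\diff}{\diff a}\bigg|_{a=1}\frac1k\sum_{i=1}^k\log f_{\hat G_a}(N_i)=\E_N[Y-\Theta]=\bar N-\int\theta\,\diff\hat G.
\]
\qed

\subsection{Proof of Proposition~\ref{prop:fit}}

Given $(\Theta,Y)$, draw $X\sim\Bin(Y,\alpha)$. Then $\Theta\to Y\to X$ is a Markov chain and $X\sim\nu$. Since $\Theta\sim\hat G$, \eqref{eq:coupling} gives
\begin{equation}\label{eq:MI}
I(\Theta;Y)=\E_N\log\poi(Y,\Theta)-\E_N\log f_{\hat G}(Y).
\end{equation}
All three terms are finite because $Y$ takes finitely many values.

Thinning does not decrease the expected log-likelihood. Indeed, \eqref{eq:split} yields
\begin{equation}\label{eq:gain}
\E_N\log\frac{\poi(X,\alpha\Theta)}{\poi(Y,\Theta)}
=\E_N\log\frac{\bin(Y-X,Y,h)}{\poi(Y-X,h\Theta)}
=\E_N\KL\big(\Bin(Y,h)\,\|\,\Poi(h\Theta)\big)\ge0.
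\end{equation}
Let $\nu_\theta$ be the law of $X$ given $\Theta=\theta$. Then
\begin{align*}
\int\KL\big(\nu_\theta\|\Poi(\alpha\theta)\big)\,\diff\hat G(\theta)
&=I(\Theta;X)-H(\nu)-\E_N\log\poi(X,\alpha\Theta)\\
&\stepa{\le}I(\Theta;Y)-H(\nu)-\E_N\log\poi(Y,\Theta)\\
&\stepb{=}-H(\nu)-\frac1k\sum_{i=1}^k\log f_{\hat G}(N_i)\ \stepc{\le}\ \calE.
\end{align*}
Here (a) is data processing together with \eqref{eq:gain}, (b) is \eqref{eq:MI}, and (c) holds because $G$ is feasible and $\hat G$ is optimal.

Now apply Lemma~\ref{lem:basic}(iii) to $\nu_\theta$ and $\Poi(\alpha\theta)$, and integrate against $\hat G$. For every 1-Lipschitz $\psi$,
\[
\int\psi\,\diff(\nu-f_{\hat G_\alpha})\le\frac\calE\lambda+2\lambda\alpha\int\theta\,\diff\hat G\le\frac\calE\lambda+2\lambda\bar N.
\]
Taking the supremum in \eqref{eq:W1} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:var}}

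\paragraph{Reduction to variances.}
The distributions $f_G$ and $f_{G_\alpha}$ have finite means, hence finite entropies. Since $\E\pi_N=f_G$,
\[
\E\,\calE=\big[H(f_G)-H(f_{G_\alpha})\big]+\big[H(f_{G_\alpha})-\E H(\nu)\big].
\]
For the first bracket, let $Y_0\sim f_G$ and let $X_0\sim f_{G_\alpha}$ be its thinning. The negative binomial series gives $\sum_y\bin(x,y,\alpha)=1/\alpha$ for every $x$. So by Jensen's inequality,
\[
H(f_G)-H(f_{G_\alpha})=\E\log\frac{f_{G_\alpha}(X_0)}{f_G(Y_0)}\le\log\sum_{x,y}f_{G_\alpha}(x)\,\bin(x,y,\alpha)=\log\frac1\alpha\le2h.
\]
For the second bracket, let $A\ge0$ be a bounded random variable with mean $a>0$. Jensen's inequality under the weight $A/a$, followed by $\log(1+u^2)\le u$ for $u\ge0$, gives
\[
\E\Big[A\log\frac Aa\Big]\le a\log\Big(1+\frac{\var A}{a^2}\Big)\le\sqrt{\var A}.
\]
Apply this to $A=\nu(x)$, whose mean is $f_{G_\alpha}(x)$, and sum over $x$. This proves the first of the two bounds
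\begin{equation}\label{eq:sd}
\E\,\calE\le2h+\sum_{x\ge0}\sqrt{\var\nu(x)},\qquad
\E W_1(\nu,f_{G_\alpha})\le\sum_{x\ge0}\sqrt{\var\nu([0,x])}.
\end{equation}
The second follows from \eqref{eq:W1} and the Cauchy--Schwarz inequality.

\paragraph{Bounding the variances.}
Let $V(x)\triangleq\sum_{i=1}^ke^{-(\sqrt x-\sqrt{\alpha\theta_i})^2}$. By independence and Lemma~\ref{lem:basic}(i)--(ii),
\[
\var\nu(x)\le\frac1{k^2}\sum_{i=1}^k\E\big[\bin(x,N_i,\alpha)^2\big]
\lesssim\frac1{k^2}\sum_{i=1}^k\frac{\poi(x,\alpha\theta_i)}{\sqrt{h(x+1)}}
\le\frac{V(x)}{k^2\sqrt h\,(x+1)}.
\]
Next, $\nu([0,x])$ is an average of $k$ independent $[0,1]$-valued variables with means $F_i\triangleq\Prob[\Poi(\alpha\theta_i)\le x]$. By Lemma~\ref{lem:basic}(i) again,
\[
\var\nu([0,x])\le\frac1{k^2}\sum_{i=1}^kF_i(1-F_i)\le\frac{V(x)}{k^2}.
\]

\paragraph{Summing over cells.}
Let $k_j\triangleq|\{i:\lfloor\sqrt{\theta_i}\rfloor=j\}|$. Exactly $M$ of these numbers are nonzero, $\sum_jk_j=k$, and $\sum_jj^2k_j\le n$. If $\lfloor\sqrt x\rfloor=m$ and $\lfloor\sqrt{\theta_i}\rfloor=j$, then $|\sqrt x-\sqrt{\alpha\theta_i}|\ge|m-\sqrt\alpha\,j|-1$. Using $u^2\ge2u-1$ and the subadditivity of the square root, we get
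\[
\sqrt{V(x)}\lesssim\sum_j\sqrt{k_j}\,e^{-|m-\sqrt\alpha\,j|}\qquad\text{whenever }\lfloor\sqrt x\rfloor=m.
\]
There are $2m+1$ such $x$, and each satisfies $2m+1\le3\sqrt{x+1}$. Summing over $m$ and applying the Cauchy--Schwarz inequality over the $M$ occupied cells,
\[
\sum_{x\ge0}\sqrt{\frac{V(x)}{x+1}}\lesssim\sum_j\sqrt{k_j}\le\sqrt{Mk},\qquad
\sum_{x\ge0}\sqrt{V(x)}\lesssim\sum_j(1+j)\sqrt{k_j}\le\sqrt{2M(k+n)}.
\]
The right-hand sides equal $k\sqrt\rho$ and $k\sqrt{2(1+\mu)\rho}$. Substituting into \eqref{eq:sd} proves both claims. \qed

\subsection{Proof of Proposition~\ref{prop:deconv}}

Normalize Lebesgue measure on $\reals^2$ so that the unit disk has area one. Then $\int g(|z|^2)\,\diff z=\int_0^\infty g(u)\,\diff u$. Norms, convolutions and the Fourier transform $\calF$ all refer to this measure. In particular, $\gamma(z)\triangleq e^{-|z|^2}$ is a probability density with $\calF\gamma(\omega)=e^{-|\omega|^2/4}$.

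Let $B_\theta\triangleq\{z:|z|^2<\theta\}$ and define
\[
U(z)\triangleq\int\mathbf 1_{B_\theta}(z)\,\diff(Q-Q')(\theta)=Q\big((|z|^2,\infty)\big)-Q'\big((|z|^2,\infty)\big).
\]
By \eqref{eq:W1}, $\|U\|_1=W_1(Q,Q')$.

\paragraph{Gaussian smoothing.}
Let $\zeta$ have density $\gamma$. Then $|z+\zeta|^2$ has the law of a unit-scale Gamma variable with shape $1+\Poi(|z|^2)$, because both have Laplace transform $u\mapsto(1+u)^{-1}e^{-u|z|^2/(1+u)}$. A Gamma variable with shape $y+1$ is below $\theta$ with probability $\Prob[\Poi(\theta)>y]$. Hence
\[
(\mathbf 1_{B_\theta}*\gamma)(z)=\Prob\big[|z+\zeta|^2<\theta\big]=\sum_{y\ge0}\poi(y,|z|^2)\,\Prob[\Poi(\theta)>y].
\]
Integrate against $Q-Q'$. Since $\int\poi(y,|z|^2)\,\diff z=1$ for every $y$, we obtain
\begin{equation}\label{eq:gauss}
\|U*\gamma\|_1\le\sum_{y\ge0}\big|f_Q((y,\infty))-f_{Q'}((y,\infty))\big|=W_1(f_Q,f_{Q'}).
\end{equation}

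\paragraph{Band-limited smoothing.}
Fix a smooth function $\chi$ supported in the unit disk with $\chi(0)=1$. Define Schwartz functions $K_T$ and $J_T$ by
\[
\calF K_T(\omega)=\chi(\omega/T),\qquad\calF J_T(\omega)=\chi(\omega/T)\,e^{|\omega|^2/4}.
\]
Then $K_T=J_T*\gamma$ and $\int K_T=1$, and by scaling $\int|w|\,|K_T(w)|\,\diff w\lesssim1/T$.

The symmetric difference of $B_\theta$ and $B_\theta+w$ has area $O(\sqrt\theta\,|w|)$. Indeed, it lies in a strip of width $2\sqrt\theta$ parallel to $w$, and it meets each line in that direction in length at most $2|w|$. Therefore
\begin{equation}\label{eq:bias}
\|U-U*K_T\|_1\le\int|K_T(w)|\,\|U-U(\cdot-w)\|_1\,\diff w\lesssim\frac1T\int\sqrt\theta\,\diff(Q+Q')(\theta).
\end{equation}

The function $\calF J_T$ is supported in a disk of radius $T$, and its derivatives of order at most two are $O(T^2e^{T^2/4})$. Since $(1+|z|^2)^{-1}\in L_2(\reals^2)$, the Cauchy--Schwarz inequality and Plancherel's theorem give
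\begin{equation}\label{eq:J}
\|J_T\|_1\lesssim\|(1+|z|^2)J_T\|_2\lesssim\|(1-\nabla^2)\calF J_T\|_2\lesssim T^3e^{T^2/4}\lesssim e^{T^2}.
\end{equation}
Finally, $\|U\|_1\le\|U-U*K_T\|_1+\|J_T\|_1\|U*\gamma\|_1$, and \eqref{eq:gauss}--\eqref{eq:J} give the result. \qed

\section{Proofs in Section~\ref{sec:theory}}\label{app:theory}

Throughout, $D\triangleq\log(ek/M)=1+\log(1/\rho)\ge1$.

\subsection{Proof of Theorem~\ref{thm:main}}

After rescaling, the claim is $\E W_1(\hat G,G)\lesssim\sqrt{\mu/D}$. Lemma~\ref{lem:self} gives $\E\int\theta\,\diff\hat G\le\mu=\int\theta\,\diff G$. If $\mu\le1/D$, transporting both distributions to the origin yields
\[
\E W_1(\hat G,G)\le2\mu\le2\sqrt{\mu/D}.
\]

Now suppose $\mu>1/D$, and choose
\[
h=\tfrac12\rho^{2/5},\qquad\lambda=\frac{\rho^{1/5}}{\sqrt{1+\mu}},\qquad T^2=1+\tfrac1{10}\log\frac1\rho.
\]
Proposition~\ref{prop:var} gives $\E\,\calE\lesssim\rho^{2/5}$. By the triangle inequality and Propositions~\ref{prop:fit} and~\ref{prop:var},
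\[
\E W_1(f_{\hat G_\alpha},f_{G_\alpha})\lesssim\frac{\rho^{2/5}}\lambda+\lambda\mu+\sqrt{(1+\mu)\rho}\lesssim\rho^{1/5}\sqrt{1+\mu}.
\]
We have $W_1(\hat G,G)=W_1(\hat G_\alpha,G_\alpha)/\alpha$ with $\alpha\ge\frac12$. Jensen's inequality gives $\E\int\sqrt\theta\,\diff(\hat G_\alpha+G_\alpha)\le2\sqrt\mu$. So Proposition~\ref{prop:deconv} yields
\[
\E W_1(\hat G,G)\lesssim\frac{\sqrt\mu}T+e^{T^2}\rho^{1/5}\sqrt{1+\mu}
\stepa{\lesssim}\sqrt{\frac\mu D}\,\big(1+D\rho^{1/10}\big)
\stepb{\lesssim}\sqrt{\frac\mu D}.
\]
Here (a) uses $T^2\ge D/10$, $e^{T^2}=e\rho^{-1/10}$ and $1+\mu\le2D\mu$, and (b) uses $D\rho^{1/10}=De^{-(D-1)/10}\le10$. \qed

\subsection{Proof of Corollary~\ref{cor:MY}}

The occupied cells are indexed by $M$ distinct nonnegative integers. Hence
\[
n=\sum_i\theta_i\ge\sum_{j=0}^{M-1}j^2\ge\frac{(M-1)^3}{3},\qquad\text{that is,}\qquad M\le1+(3n)^{1/3}.
\]
Next, $|p-q|\le r_s(q)$ implies $|\sqrt p-\sqrt q|\le2\sqrt s$. For $q\ge s$ this follows from $|\sqrt p-\sqrt q|\le|p-q|/\sqrt q$, and for $q<s$ it follows from $p,q\le3s$. Under (C), the numbers $\sqrt{np_i}$ therefore lie in $L$ intervals of length $4\sqrt{c_0\log n}$, so $M\le L(2+4\sqrt{c_0\log n})$.

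As $n\ge2$, the two bounds give $M\lesssim_{c_0}(L\wedge n^{1/3})\log^3n$. With $R\triangleq\frac{k/\log^3n}{L\wedge n^{1/3}}$, this says $R\lesssim_{c_0}k/M$, and thus $\log_+R\lesssim_{c_0}D$. Also $n\ge c_1k/\log(ek)\ge c_1\sqrt k/2$, so $D\le\log(ek)\lesssim_{c_1}\log n$. Theorem~\ref{thm:main} now gives
\[
\E W_1(\hat\pi,\pi_P)\lesssim\frac1{\sqrt{kn}}\cdot\frac{\sqrt D}D\lesssim_{c_0,c_1}\sqrt{\frac{\log n}{kn}}\,\frac1{\log_+R},
\]
which is \eqref{eq:MY}. \qed

\end{document}
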